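\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{q}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\inter}{int}

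\begin{document}

\title{The universality of factorization homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2$. We prove that every module-valued functor on closed connected oriented piecewise linear $n$-manifolds and isotopy classes of homeomorphisms is the degree zero factorization homology, or skein module, of a single linear $n$-category with duals in the sense of Morrison and Walker. If the functor is a field theory on connected cobordisms, its cobordism maps come from operators supported where the surgery takes place. In particular, monopole Floer homology is the skein theory of a $3$-category, and there is a $4$-category for which the dimension of the skein module is a complete invariant of closed connected oriented smooth $4$-manifolds. Any two such manifolds are already separated by a finitely presented $4$-category.
\end{abstract}

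\maketitle
\tableofcontents

\section*{Introduction}

This paper determines which invariants of closed connected manifolds arise from integrating a linear higher category over them. The answer is that all of them do.

\smallskip

A topological field theory in the sense of Atiyah \cite{atiyah} assigns a state space to each closed $n$-manifold. The best understood state spaces are assembled from local data. Those of Turaev--Viro \cite{tv} are assembled from a tensor category, and factorization homology \cite{af} assembles an $\cE_n$-algebra over configurations of disks. Ayala, Francis, and Rozenblyum \cite{afr} proposed a general mechanism: label the strata of a stratification by the morphisms of an $n$-category, and take a colimit over stratifications. For $n$-categories with duals, a construction of this kind is the blob complex of Morrison--Walker \cite{mw}. Its zeroth homology is the skein module, spanned by labeled diagrams modulo relations that hold in balls.

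\smallskip

The introduction of \cite{afr} names two hopes for such a theory. One is that it should contain the Floer homologies of gauge theory. These lie outside the usual axioms; monopole Floer homology, for one, is functorial only for connected cobordisms. The other is that it should see smooth topology which the embedding calculus of Goodwillie--Weiss misses, such as surfaces in $4$-manifolds. Both hopes are instances of one problem.

\begin{q}\label{question}
Which invariants of closed $n$-manifolds, and which field theories, are the factorization homology of an $n$-category?
\end{q}

Known results give restrictions when the coefficients are small. Embedding calculus, which governs the theory for $\cE_n$-algebras, does not distinguish exotic smooth structures in dimension $4$ \cite{kk}. Semisimple field theories see only stable diffeomorphism classes \cite{reutter,rsp}. In the other direction, the skein modules of Khovanov homology \cite{mww} detect particular exotic pairs \cite{rw}. We answer Question~\ref{question} for skein modules with unrestricted linear coefficients.

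\smallskip

The difficulty is as follows. Given an invariant $Z$, it is easy to invent labels that evaluate in $Z(N)$ and to impose every relation that holds in a ball. This gives a surjection from a skein module onto $Z(N)$, and the problem is its kernel. A ball does not know which manifold it lies in. For example, finitely many balls in a torus can always be lifted to a large finite cover. Moreover, a category has identities, so every manifold carries blank diagrams which record nothing about it. We overcome this in three steps.

\smallskip

{\bf First step}: We allow diagrams made of subpolyhedra in infinitely many colors, and point labels which we call \emph{observers}. An observer carries a rule that assigns a vector in $Z(N)$ to each colored diagram on each closed manifold $N$. The rule may be arbitrary, except that it involves only finitely many colors.

\smallskip

{\bf Second step}: We show that a single observer can survey its whole manifold using relations in balls. It draws the simplices of a triangulation one at a time, each in a color that its rule has never mentioned. Requiring each new color to be connected ensures that what was drawn in one ball is the same as what is found later in another. The observer then checks a neighborhood of each simplex, and these finitely many checks determine the manifold.

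\smallskip

{\bf Third step}: We make diagrams without an observer vanish on closed manifolds. To do so we couple to a circle-valued field whose point labels are arbitrary functions on $\ZZ$. Rotating the circle translates these functions, and every function on $\ZZ$ is the difference between some function and its translate.

\smallskip

We now state the result. Write $\Man_n$ for the groupoid of closed connected oriented piecewise linear $n$-manifolds and isotopy classes of homeomorphisms. Write $\int_N\cC$ for the skein module of $N$ with coefficients in $\cC$. It is always a functor on $\Man_n$.

\begin{theorem}\label{main}
Let $n\geq 2$, let $\kk$ be a commutative ring, and let $Z\colon \Man_n\to\Mod_\kk$ be any functor. There is a $\kk$-linear $n$-category with duals $\cC_Z$ with the following properties.
\begin{enumerate}
\item There is an isomorphism
\[
\int_N\cC_Z~\cong~Z(N)~,
\]
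natural in $N\in\Man_n$.
\item Suppose that $Z$ extends to a functor on connected cobordisms. Let $X$ and $X'$ be connected compact $n$-manifolds with a common boundary. Each connected cobordism $W$ from $X$ to $X'$, relative to the boundary, induces a map $W_\ast$ between the summands of their skein modules spanned by fields with one observer. These maps respect composition and commute with gluing on fields without observers. When $X$ and $X'$ are closed, $W_\ast=Z(W)$.
\end{enumerate}
\end{theorem}

The following consequences are proved in \S\ref{sec.app}.
\begin{itemize}
\item Monopole Floer homology over $\mathbb F_2$, with its cobordism maps, is the skein theory of a $3$-category.
\item There is one $4$-category such that two closed connected oriented smooth $4$-manifolds are diffeomorphic if and only if their skein modules have the same finite dimension.
\item The free module on the isotopy classes of embeddings of a fixed manifold, in any codimension, is a skein module.
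\item Each closed connected manifold is distinguished from all others by a finitely presented $n$-category.
\end{itemize}

\smallskip

The theorem has limits which should be stated. It concerns the $n$-categories of \cite{mw} and homology in degree zero. It makes no assertion about higher blob homology, or about the vari-framed functor of \cite{afr}, whose comparison with the blob complex is not addressed here. The category $\cC_Z$ is very large and is built from $Z$, so it offers no new way to compute $Z$. What the theorem shows is that locality and duality place no restriction on an invariant of closed connected manifolds. Any restriction must come from a further hypothesis, such as finiteness.

\subsection*{Future works}
Three problems remain open. The first is to prescribe the entire blob complex, with its coherent action by homeomorphisms. The second is to decide which $Z$ arise when the modules of $n$-morphisms are required to have finite rank. The third is to find one finitely presented $4$-category that separates all closed $4$-manifolds.

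\subsection*{Linear overview}
{\bf Section 1} recalls fields, local relations, and skein modules. {\bf Section 2} constructs $\cC_Z$ and its evaluation map. {\bf Section 3} carries out the second step, and contains the main argument. {\bf Section 4} carries out the third step, proves Theorem~\ref{main}, and gives the applications. {\bf Section 5} is an appendix with three facts of piecewise linear topology.

\subsection*{Comparison with other works}
Morrison and Walker \cite[\S2]{mw} take ``TQFT'' to mean a theory given by fields and local relations. Theorem~\ref{main} shows that this convention excludes no state spaces, and no cobordism maps between connected manifolds. Earlier constructions of cobordism maps on skein modules start from a category with finiteness properties \cite{walker06,walker21,cghp}. Our maps are defined on an ideal of the skein theory, as are those on the admissible skein modules of \cite{cgp,cghp}.

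\smallskip

Declaring a relation to hold when it holds in every closed manifold is the universal construction of Blanchet--Habegger--Masbaum--Vogel \cite{bhmv}, and our local relations are defined in this way. The new point is that, for our labels, the relations in balls generate all the others. The vanishing in the third step is a form of the Eilenberg swindle.

\smallskip

Particular theories have been extended to lower dimensions by particular means. Examples are bordered and cornered Heegaard Floer homology \cite{lot,dlm} and the fully local Reshetikhin--Turaev theories of \cite{fst}. Likewise, the detection results of Ren--Willis \cite{rw}, and the exotic $4$-spheres announced in \cite{oai} (see \cite{verjovsky}), are calculations with one natural category. Those works give structure and examples that ours does not. Ours applies to every theory and every pair of manifolds, and uses none of their results. The negative results of \cite{reutter,rsp,grw} concern partition functions of field theories with finiteness properties, so they do not conflict with Theorem~\ref{main}.

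\section{Recollections of skein theory}

Fix $n\geq 2$ and a commutative ring $\kk$. Manifolds are compact, oriented, and piecewise linear. Homeomorphisms, embeddings, and isotopies are piecewise linear, and homeomorphisms of $n$-manifolds preserve orientation. Connected spaces are nonempty.

\subsection{Fields and local relations}
The reference for this subsection is \cite[\S2]{mw}; see also \cite{walker06}.

A \emph{system of fields} $\cF$ assigns a set $\cF(X)$ to each manifold $X$ of dimension at most $n$, functorially in homeomorphisms. It takes disjoint unions to products. Fields restrict to boundaries, and $\cF(X;c)$ denotes the set of fields with boundary $c$. Fields that agree along a piece of their boundaries can be glued, injectively and associatively; we write $x\bullet y$ for the result. A field \emph{splits} along a hypersurface if it is obtained by gluing along that hypersurface, and this can always be arranged by a small isotopy. A field $c$ on a manifold $\Sigma$ of dimension less than $n$ has a product field on $\Sigma\times[0,1]$. \emph{Extended isotopy} is the equivalence relation generated by isotopy relative to the boundary and by the attachment of product fields along collars. The two basic examples are maps to a fixed space and labeled subpolyhedra.

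\begin{definition}
\emph{Local relations} for $\cF$ are submodules $\cU(B;c)\subset\kk\cF(B;c)$, one for each $n$-ball $B$ and boundary condition $c$, such that:
\begin{enumerate}
\item they are preserved by homeomorphisms;
\item they contain $x-x'$ whenever $x$ and $x'$ are extended isotopic;
\item if a ball is the union of two balls $B'$ and $B''$, then gluing an element of $\cU(B')$ to a field on $B''$ gives an element of $\cU(B'\cup B'')$.
\end{enumerate}
\end{definition}

Restricted to balls, a pair $\cC=(\cF,\cU)$ is a disk-like $n$-category \cite[\S6.1]{mw}. Its $k$-morphisms for $k<n$ are the fields on $k$-balls, and its modules of $n$-morphisms are the quotients $\kk\cF(B;c)/\cU(B;c)$. We call such a pair a \emph{$\kk$-linear $n$-category with duals}.

\begin{definition}
For an $n$-manifold $X$ with boundary condition $c$, the \emph{degree zero factorization homology}, or \emph{skein module},
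\[
\int_{(X,c)}\cC
\]
is the quotient of $\kk\cF(X;c)$ by the span of the elements $x\bullet y$, where $x\in\cU(B)$ for a ball $B\subset X$ and $y$ is a field on the closure of $X\smallsetminus B$.
\end{definition}

This module is the zeroth homology of the blob complex. Extended isotopic fields have the same class in it, so $N\mapsto\int_N\cC$ is a functor on $\Man_n$. Skein modules take disjoint unions to tensor products. They also satisfy the following gluing theorem \cite{walker06}. The fields on a closed $(n-1)$-manifold $\Sigma$ are the objects of a linear category $\cA(\Sigma)$, whose morphisms are the skein modules of $\Sigma\times[0,1]$, and
\begin{equation}\label{gluing}
\int_{X\cup_\Sigma Y}\cC~\cong~\int_X\cC\underset{\cA(\Sigma)}\otimes\int_Y\cC~.
\end{equation}

\subsection{Field theories}
Let $\Cob_{n+1}$ be the category of closed connected $n$-manifolds and connected cobordisms, taken up to homeomorphism relative to the boundary. Mapping cylinders define a functor $\Man_n\to\Cob_{n+1}$. A \emph{connected field theory} is a functor $\Cob_{n+1}\to\Mod_\kk$. Each oriented piecewise linear field theory in Atiyah's sense restricts to one.

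\section{Labeling systems from invariants}

Fix a functor $Z\colon\Man_n\to\Mod_\kk$. In this section we construct $\cC=\cC_Z$.

\subsection{Diagrams and observables}

\begin{definition}
A \emph{diagram} on a manifold $X$ is a family $D=(D_i)_{i\in\NN}$ of compact subpolyhedra of $X$, all but finitely many empty, which are simultaneously products in some collar of $\partial X$. The \emph{colors} of $D$ are the indices $i$ with $D_i\neq\emptyset$.
\end{definition}

The polyhedra $D_i$ may be singular, and they may meet one another in any way. Unions and intersections of diagrams are formed color by color.

\begin{definition}
A \emph{scene} is a triple $(N,D,p)$ consisting of a closed connected $n$-manifold, a diagram on it, and a point of it. An isomorphism of scenes is a homeomorphism that respects the point and each color. An \emph{observable} is a rule $v$ assigning a vector $v(N,D,p)\in Z(N)$ to each scene, subject to two conditions.
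\begin{enumerate}
\item For each isomorphism $h\colon(N,D,p)\to(N',D',p')$, we have $Z(h)\,v(N,D,p)=v(N',D',p')$.
\item There is a finite set $S\subset\NN$, called a \emph{palette} for $v$, such that $v(N,D,p)=0$ whenever $D$ has a color outside $S$.
\end{enumerate}
\end{definition}

Observables form a $\kk$-module. If a property of scenes is invariant under isomorphism, then multiplying an observable by its indicator function gives another observable.

\subsection{Fields}
A continuous map $u\colon X\to\RR/\ZZ$ determines the covering space
\[
X^u~:=~\{(x,t)\in X\times\RR\mid t\equiv u(x) \bmod \ZZ\}
\]
of $X$. Its sections are the continuous \emph{lifts} $\w u\colon X\to\RR$ of $u$.

\begin{definition}
A \emph{field} on a manifold $X$ of dimension less than $n$ is a diagram $D$ together with a continuous map $u\colon X\to\RR/\ZZ$, its \emph{phase}. A field on an $n$-manifold has, in addition:
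\begin{itemize}
\item a \emph{weight}, which is a function $r\colon X^u\to\kk$ that equals $1$ outside the fibers over finitely many interior points;
\item a finite set of \emph{observers}, which are points of $X^u$ lying over distinct interior points, each labeled by an observable.
\end{itemize}
For a lift $\w u$, we write $r(\w u):=\prod_{x\in X}r(x,\w u(x))$.
\end{definition}

Restriction to the boundary retains the diagram and the phase. Gluing is by union. Product fields have weight $1$ and no observers. A field splits along a hypersurface if the hypersurface misses the weighted points and the observers, and the diagram is a product in a bicollar of it. This is a system of fields $\cF$. It combines the two basic examples above, and the axioms hold for the same reasons.

\begin{definition}
Let $x$ be a field on a closed connected $n$-manifold $N$. Suppose that $x$ has exactly one observer $(p,t)$, with label $v$, and that its phase has a lift $\w u$ with $\w u(p)=t$. The \emph{value} of $x$ is then
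\[
\ev(x)~:=~r(\w u)\cdot v(N,D,p)~\in~Z(N)~.
\]
In all other cases $\ev(x):=0$.
\end{definition}

The map $\ev$ is natural with respect to homeomorphisms. We extend it linearly.

\subsection{Local relations}
A \emph{closure} of a connected $n$-manifold $X$ is an $n$-manifold $Y$ with $\partial Y=-\partial X$ such that $X\cup Y$ is connected. Equivalently, each component of $Y$ has nonempty boundary. A closed manifold has only the empty closure.

\begin{definition}
For an $n$-ball $B$, the module $\cU(B;c)$ consists of those $x\in\kk\cF(B;c)$ such that $\ev(x\bullet y)=0$ for every closure $Y$ of $B$ and every field $y\in\cF(Y;c)$.
\end{definition}

\begin{observation}\label{ball}
Let $x$ be a field on an $n$-ball $B$. Since $n\geq2$, the boundary $\partial B$ is connected. Restriction therefore identifies the lifts of the phase over $B$ with the lifts of its boundary values. Call these lifts \emph{sheets}. Each observer lies on one sheet, and the weight gives a function $r_x\colon\w u\mapsto r(\w u)$ on the set of sheets.

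By its definition, the value $\ev(x\bullet y)$ depends on $x$ only through the following data: the diagram; the positions in $B$, the labels, and the sheets of the observers; and the function $r_x$. It is linear in $r_x$ and in each label. If $x$ has one observer, only the value of $r_x$ on the sheet of that observer enters. If $x$ has two or more observers, then $\ev(x\bullet y)=0$. Each of these statements gives elements of $\cU(B;c)$.
\end{observation}

\begin{lemma}\label{category}
The pair $\cC=(\cF,\cU)$ is a $\kk$-linear $n$-category with duals. Its skein modules are direct sums
\[
\int_{(X,c)}\cC~=~\bigoplus_{m\geq 0}\int^m_{(X,c)}\cC~,
\]
where the $m$th summand is spanned by the fields with $m$ observers. If $X$ is connected, the summands with $m\geq2$ vanish.
\end{lemma}

\begin{proof}
Naturality of $\ev$ shows that $\cU$ is preserved by homeomorphisms. A field on $B''$ glued to a field on a closure of $B'\cup B''$ is a field on a closure of $B'$, which gives the gluing condition.

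If $x'$ is isotopic to $x$ relative to $\partial B$, then $x'\bullet y$ is the image of $x\bullet y$ under a homeomorphism isotopic to the identity. Hence $x-x'\in\cU$. Attaching a product collar changes the diagram and the positions of the observers by such an isotopy, because the diagram is already a product near the boundary. It changes neither the sheets of the observers nor $r_x$. So Observation~\ref{ball} treats this case as well.

Write $x\in\cU(B;c)$ as $\sum_m x_m$, according to the number of observers. If $y$ has $k$ observers, then $\ev(x_m\bullet y)=0$ unless $m+k=1$, and in that case it equals $\ev(x\bullet y)=0$. Thus each $x_m$ lies in $\cU(B;c)$, which gives the direct sum. Finally, by Lemma~\ref{balls}, any two observers in a connected manifold lie in a ball along which the field splits.
\end{proof}

\subsection{Evaluation relative to the boundary}
Let $X$ be a connected $n$-manifold. Let $c=(d,b)$ be a boundary condition, with diagram $d$ and phase $b$. Write $\Lambda$ for the set of lifts of $b$. If $X$ is closed, $\Lambda$ has one element.

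\begin{definition}
A \emph{closure of $(X,d)$} is a pair $(Y,E)$ consisting of a closure $Y$ of $X$ and a diagram $E$ on $Y$ with boundary $d$. An isomorphism of closures is a homeomorphism $g$ that respects the diagrams and is the identity on the boundary. The module $Z(X;d)$ consists of the rules
\[
(Y,E)~\longmapsto~\varphi(Y,E)\in Z(X\cup Y)
\]
that are natural with respect to the maps $Z(\id_X\cup g)$ and have a finite palette, in the same sense as for observables.
\end{definition}

For closed $X$, we have $Z(X;\emptyset)=Z(X)$.

Let $x\in\cF(X;c)$ have diagram $D$ and exactly one observer $(p,t)$, with label $v$. Define
\[
\ev_X(x)~\in~\bigoplus_{\lambda\in\Lambda}Z(X;d)
\]
as follows. If the phase has no lift, it is zero. Otherwise let $\w u$ be the lift with $\w u(p)=t$. Then $\ev_X(x)$ lies in the summand $\lambda=\w u|_{\partial X}$, where it is the rule
\[
(Y,E)~\longmapsto~r(\w u)\cdot v(X\cup Y,D\cup E,p)~.
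\]

\begin{lemma}\label{pairing}
Let $(Y,E)$ be a closure of $(X,d)$.
\begin{enumerate}
\item For each $y\in\cF(Y;c)$ with diagram $E$ and no observers, there is a function $m_y\colon\Lambda\to\kk$ such that
\[
\ev(x\bullet y)~=~\sum_{\lambda\in\Lambda}m_y(\lambda)\,\ev_X(x)_\lambda(Y,E)
\]
for all $x$ with one observer. The function $m_y$ depends only on $y$.
\item For each $\lambda\in\Lambda$, there is such a $y$ for which $m_y$ is the indicator function of $\lambda$.
\end{enumerate}
Consequently, $\ev_X$ descends to a linear map on $\int^1_{(X,c)}\cC$.
\end{lemma}

\begin{proof}
Each component of $Y$ meets the boundary, so $\lambda$ extends to at most one lift of the phase of $y$. Let $m_y(\lambda)$ be the weight of $y$ on this lift, or zero if there is none. Then (1) is the definition of $\ev$.

For (2), extend $\lambda$ to a continuous function $\w\lambda\colon Y\to\RR$, and take $\w\lambda \bmod\ZZ$ as the phase. In each component of $Y$ choose an interior point $q$. Let the weight over $q$ be the indicator function of $(q,\w\lambda(q))$, and let it be $1$ elsewhere.

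By (1) and (2), a linear combination $x$ of fields with one observer has $\ev_X(x)=0$ if $\ev(x\bullet y)=0$ for all $y$. This holds when $x$ comes from a local relation in a ball $B\subset X$, because the complement of $\inter B$ in $X\cup Y$ is a closure of $B$.
\end{proof}

\begin{notation}
Let $\w u\colon X\to\RR$ be continuous. We write $\lag D,p,v\rag_{\w u}$ for the field with diagram $D$, phase $\w u \bmod\ZZ$, weight $1$, and the single observer $(p,\w u(p))$ labeled by $v$. We use the same symbol for its class in the skein module. This class is linear in $v$, by Observation~\ref{ball}.
\end{notation}

\begin{lemma}\label{rule}
Let $B\subset X$ be a ball along which $\lag D,p,v\rag_{\w u}$ and $\lag D',p',v'\rag_{\w u}$ both split. Suppose that $p,p'\in\inter B$, that $D$ and $D'$ agree outside $\inter B$, and that
\[
v(B\cup Y,D|_B\cup E,p)~=~v'(B\cup Y,D'|_B\cup E,p')
\]
for every closure $(Y,E)$ of $(B,D|_{\partial B})$. Then the two fields have the same class.
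\end{lemma}

\begin{proof}
Glue the restrictions of the two fields to $B$ to a field $y$ on a closure of $B$. If $y$ has no observers, the values agree by Lemma~\ref{pairing}(1). Otherwise both values are zero. So the difference of the restrictions lies in $\cU$.
\end{proof}

\section{Markings}\label{sec.markings}

Throughout this section, fix a connected $n$-manifold $X$, a diagram $d$ on $\partial X$, and a continuous function $\w u\colon X\to\RR$, which we omit from the notation. Fix a collar $\partial X\times[0,2]\subset X$ with $\partial X=\partial X\times\{0\}$, and put
\[
C:=\partial X\times[0,1)\qquad\text{and}\qquad X_0:=X\smallsetminus C~.
\]
Thus $X_0\subset\inter X$, and $X_0=X$ if $X$ is closed. A diagram $D$ on $X$ is \emph{straight} if $D\cap C=d\times[0,1)$. Let
\[
A_{\w u}~\subset~\int^1_{(X,c)}\cC
\]
be the span of the classes $\lag D,p,v\rag$ with $D$ straight and $p\in X_0$. Here $c$ consists of $d$ and the boundary values of $\w u \bmod \ZZ$. The map $\ev_X$ carries $A_{\w u}$ into a single summand $Z(X;d)$, by the formula
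\[
\ev_X\lag D,p,v\rag\,(Y,E)~=~v(X\cup Y,D\cup E,p)~.
\]

\begin{theorem}\label{marking}
The map $\ev_X\colon A_{\w u}\to Z(X;d)$ is an isomorphism.
\end{theorem}

\subsection{Marked scenes}
The proof uses the following choices:
\begin{itemize}
\item a finite set $S\subset\NN$ containing the colors of $d$;
\item a triangulation $K$ of $X$ in which $X_0$ and each $d_i\times[0,1]$ are subcomplexes;
\item a vertex $p_0$ of the subcomplex $K_0$ that triangulates $X_0$;
\item for each closed simplex $\sigma$ of $K_0$, a color outside $S$, with distinct simplices receiving distinct colors.
\end{itemize}
We call these last colors \emph{marks}. For a diagram $F$ on any manifold, $F_\sigma$ denotes the polyhedron of $F$ whose color is the mark of $\sigma$.

If $D$ is a diagram on $X$ with colors in $S$, let $D^+$ be obtained from it by setting $D^+_\sigma=\sigma$ for every $\sigma$ in $K_0$. The \emph{standard diagram} is
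\[
G~:=~(d\times[0,1])^+~.
\]

\begin{definition}
A scene $(N,F,q)$ is \emph{marked} if $F_\sigma$ is connected for every simplex $\sigma$ of $K_0$. It is \emph{standard} if it is isomorphic to $(X\cup Y,G\cup E,p_0)$ for some closure $(Y,E)$ of $(X,d)$. An observable is \emph{marked}, respectively \emph{standard}, if it vanishes on all scenes that are not.
\end{definition}

The following remark is what allows information gathered in different balls to be compared.

\begin{observation}\label{unique}
Let $D$ be a diagram with $D_\sigma=\sigma$, split along a ball $B$ with $\sigma\subset\inter B$. Let $F=D|_B\cup E$ for a closure $(Y,E)$. Then $F_\sigma$ is the disjoint union of the compact sets $\sigma$ and $E_\sigma$. So $F_\sigma$ is connected if and only if $E_\sigma=\emptyset$, in which case $F_\sigma=\sigma$.
\end{observation}

Below, a \emph{ball around} a simplex and a point means a ball in $\inter X$ that contains both in its interior, and along which the fields under discussion split. Such balls exist by Lemma~\ref{balls}.

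\subsection{Writing and erasing}

\begin{lemma}\label{write}
Let $D$ be a straight diagram with colors in $S$, let $p\in X_0$, and let $v$ have palette $S$. Then $\lag D,p,v\rag=\lag D^+,p,w\rag$ for some marked observable $w$.
\end{lemma}

\begin{proof}
We add the simplices one at a time. Suppose the field reached so far is $\lag D,p,v\rag$, and that the mark of $\sigma$ is neither a color of $D$ nor in the palette of $v$. Let $D'$ be $D$ together with $D'_\sigma=\sigma$. For a diagram $F$, let $F^-$ be the result of deleting $F_\sigma$. Define
\[
v'(N,F,q)~:=~\begin{cases}v(N,F^-,q)&\text{if $F_\sigma$ is connected,}\\ 0&\text{otherwise.}\end{cases}
\]
This is an observable. A palette for it is obtained by adding the mark of $\sigma$ to the palette of $v$.

Let $B$ be a ball around $\sigma$ and $p$, and let $(Y,E)$ be a closure of $(B,D|_{\partial B})$. If $E_\sigma=\emptyset$, then $v'$ takes the same value on $D'|_B\cup E$ as $v$ takes on $D|_B\cup E$. If $E_\sigma\neq\emptyset$, then both values are zero. For $v'$ this is Observation~\ref{unique}, and for $v$ it holds because the mark of $\sigma$ is outside the palette. Lemma~\ref{rule} now gives $\lag D,p,v\rag=\lag D',p,v'\rag$.

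The new observable retains the connectedness conditions imposed at earlier steps. So the last observable is marked.
\end{proof}

\begin{lemma}\label{erase}
Let $D$ be a straight diagram with colors in $S$ whose polyhedra are subcomplexes of $K$. Let $p$ be a vertex of $K_0$, and let $w$ be marked. Then $\lag D^+,p,w\rag=\lag G,p_0,w'\rag$ for some marked observable $w'$.
\end{lemma}

\begin{proof}
Suppose that $D_i\neq d_i\times[0,1]$ for some $i\in S$. Choose a maximal simplex $\sigma$ of $D_i$ that is not contained in $d_i\times[0,1]$. It belongs to $K_0$, because $D$ is straight. Let $D'$ be obtained by removing the relative interior of $\sigma$ from $D_i$. This is again a straight diagram made of subcomplexes. For a diagram $F$, let $F^\sharp$ be obtained by replacing $F_i$ with $F_i\cup F_\sigma$. Define
\[
w'(N,F,q)~:=~w(N,F^\sharp,q)~.
\]
This is a marked observable.

Let $B$ be a ball around $\sigma$ and $p$. For a closure $(Y,E)$, put $F=D^+|_B\cup E$ and $F'=D'^+|_B\cup E$. These have the same marks. If they are not marked, then $w$ vanishes on $F$ and $w'$ vanishes on $F'$. If they are marked, then $F'_\sigma=\sigma$ by Observation~\ref{unique}, so $F'^\sharp=F$. Lemma~\ref{rule} gives $\lag D^+,p,w\rag=\lag D'^+,p,w'\rag$. After finitely many such steps the diagram is $G$.

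It remains to move the observer. The vertex $p$ is a simplex of $K_0$, so it has a mark. Define $w'(N,F,q):=w(N,F,q')$ if $F_p$ is a single point $q'$, and $w'(N,F,q):=0$ otherwise. This is a marked observable. Take a ball around $p$ and $p_0$. On any marked closure, $F_p=\{p\}$ by Observation~\ref{unique}. On the other closures, both observables vanish. Lemma~\ref{rule} gives $\lag G,p,w\rag=\lag G,p_0,w'\rag$.
\end{proof}

\subsection{Recognition}

\begin{definition}
Let $\sigma$ be a simplex of $K_0$. A scene $(N,F,q)$ is \emph{correct at $\sigma$} if there are an open neighborhood $O_\sigma$ of $\sigma$ in $\inter X$ and an orientation-preserving embedding $e_\sigma\colon O_\sigma\to N$ such that
\[
e_\sigma^{-1}(F_i)~=~G_i\cap O_\sigma\qquad\text{for all }i\in\NN~.
\]
When $\sigma$ is the vertex $p_0$, we also require $e_\sigma(p_0)=q$.
\end{definition}

No compatibility among the embeddings $e_\sigma$ is assumed.

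\begin{lemma}\label{recognize}
A marked scene that is correct at every simplex of $K_0$ is standard.
\end{lemma}

\begin{proof}
Let $\tau$ be a face of $\sigma$, possibly $\sigma$ itself. The set $e_\sigma(\tau)=F_\tau\cap e_\sigma(O_\sigma)$ is compact, nonempty, and open in $F_\tau$. Since $F_\tau$ is connected,
\[
F_\tau~=~e_\sigma(\tau)~.
\]
In particular $F_\sigma$ is a ball, and its boundary is the union of the $F_\tau$ over the proper faces $\tau$ of $\sigma$. For any other simplex $\rho$ of $K_0$,
\[
F_\sigma\cap F_\rho~=~e_\sigma(\sigma\cap\rho)~=~F_{\sigma\cap\rho}~,
\]
where the right side is empty if $\sigma\cap\rho$ is. By Lemma~\ref{alexander}(1), there is an embedding $e\colon X_0\to N$ with $e(\sigma)=F_\sigma$ for all $\sigma$.

On each $n$-simplex, $e$ differs from $e_\sigma$ by a homeomorphism that preserves every face. So $e$ preserves orientation. Also $e(p_0)=q$. For each color $i$, the set $F_i\cap F_\sigma=e_\sigma(G_i\cap\sigma)$ is the union of the $F_\tau$ over those faces $\tau$ of $\sigma$ that lie in $G_i$. Hence
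\[
e^{-1}(F_i)~=~G_i\cap X_0~.
\]

Since $e(X_0)$ is the union of the marked polyhedra, $e_\sigma^{-1}(e(X_0))=X_0\cap O_\sigma$. So the $e_\sigma$ identify the triple $(N,e(X_0),F)$ locally with $(X,X_0,G)$, near every point of $e(X_0)$. If $X$ is closed, then $e(X)$ is open and closed in $N$. In that case $e$ is an isomorphism of scenes and we are done.

Otherwise, the closure $Y_0$ of $N\smallsetminus e(X_0)$ is a manifold with boundary $e(\partial X_0)$. The polyhedra $F_i\cap Y_0$, for the colors $i$ that are not marks, are locally products along $\partial Y_0$, because the corresponding $G_i$ are products in $\partial X\times[0,1]$. By Lemma~\ref{collar}, they are products in one collar of $\partial Y_0$. Use the first half of this collar to extend $e$ over $C$. The resulting embedding $e\colon X\to N$ satisfies $e^{-1}(F)=G$. Let $Y$ be the closure of $N\smallsetminus e(X)$. The second half of the collar shows that $E=F\cap Y$ is a diagram on $Y$. Thus $(Y,E)$ is a closure of $(X,d)$, and $e\cup\id_Y$ is the required isomorphism.
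\end{proof}

\begin{lemma}\label{certify}
If $w$ is marked, then $\lag G,p_0,w\rag=\lag G,p_0,w'\rag$ for some standard observable $w'$.
\end{lemma}

\begin{proof}
Let $B$ be a ball around $\sigma$ and $p_0$. Every scene $(B\cup Y,G|_B\cup E,p_0)$ is correct at $\sigma$, as witnessed by the inclusion of $\inter B$. By Lemma~\ref{rule}, the class does not change when $w$ is multiplied by the indicator function of correctness at $\sigma$. Do this for each of the finitely many simplices, and apply Lemma~\ref{recognize}.
\end{proof}

\begin{proof}[Proof of injectivity in Theorem~\ref{marking}]
Let $a=\sum_j\lag D^j,p^j,v^j\rag$ be an element of $A_{\w u}$ with $\ev_X(a)=0$. Choose $S$ to contain the colors of $d$ and of each $D^j$, and a palette for each $v^j$. Choose $K$ so that the polyhedra of each $D^j$ are subcomplexes and each $p^j$ is a vertex. Lemmas~\ref{write}, \ref{erase}, and~\ref{certify}, together with linearity in the observable, give
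\[
a~=~\lag G,p_0,w\rag
\]
with $w$ standard. The equation $\ev_X(a)=0$ says that $w$ vanishes on each scene $(X\cup Y,G\cup E,p_0)$. By naturality, $w$ vanishes on all standard scenes. Hence $w=0$, and so $a=0$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Let $(Y,E)$ and $(Y',E')$ be closures of $(X,d)$ with colors in $S$. Every isomorphism of scenes
\[
h\colon(X\cup Y,G\cup E,p_0)\longrightarrow(X\cup Y',G\cup E',p_0)
\]
is isotopic, as a homeomorphism, to $\id_X\cup g$ for some isomorphism of closures $g$.
\end{lemma}

\begin{proof}
The map $h$ respects the marks, so it carries each simplex of $K_0$ to itself. By Lemma~\ref{alexander}(2), there is an isotopy $k_s$ of $X_0$, through homeomorphisms preserving each simplex, from $k_0=\id$ to $k_1=h|_{X_0}$. If $X$ is closed, we are done.

Otherwise identify $\partial X_0$ with $\partial X$. Each $k_s$ preserves $\partial X_0$ and the subcomplexes $d_i$ of it. Extend $k_1$ to a homeomorphism $k$ of $X\cup Y$, by $(x,s)\mapsto(k_s(x),s)$ on $\partial X\times[0,1]$ and by the identity on $Y$. Then $k$ preserves $G\cup E$ and is isotopic to the identity. Replacing $h$ by $hk^{-1}$, we may assume that $h$ is the identity on $X_0$.

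Choose collars $\partial X\times[-1,0]$ of $Y$ and of $Y'$ in which $E$ and $E'$ are products. Let $\theta$ be an increasing homeomorphism of $[-1,2]$ with $\theta(0)=1$. Applying $\id\times\theta$ on $\partial X\times[-1,2]$ defines homeomorphisms $j$ of $X\cup Y$ and $j'$ of $X\cup Y'$, both isotopic to the identity. They agree on $X$, and they carry $X$ onto $X_0$. They carry $E$ onto $(d\times[0,1])\cup E$, and $E'$ onto $(d\times[0,1])\cup E'$. Therefore $j'^{-1}hj$ is the identity on $X$ and restricts to an isomorphism $(Y,E)\to(Y',E')$.
\end{proof}

\begin{proof}[Proof of surjectivity in Theorem~\ref{marking}]
Let $\varphi\in Z(X;d)$. Choose $S$ to contain the colors of $d$ and a palette for $\varphi$, and choose any $K$, $p_0$, and marks as above. Suppose that a scene $(N,F,q)$ receives an isomorphism $h$ from $(X\cup Y,G\cup E,p_0)$, for a closure $(Y,E)$ with colors in $S$. In that case put
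\[
v(N,F,q)~:=~Z(h)\,\varphi(Y,E)~.
\]
On all other scenes put $v:=0$. By Lemma~\ref{rigid} and the naturality of $\varphi$, this does not depend on $(Y,E)$ or $h$. So $v$ is an observable.

We claim that $\ev_X\lag G,p_0,v\rag=\varphi$. This is clear on closures with colors in $S$. Suppose that $E$ has a color outside $S$, so that $\varphi(Y,E)=0$. If this color is a mark, the corresponding polyhedron of $G\cup E$ is disconnected. If it is not a mark, it occurs in none of the scenes used to define $v$. In both cases $v(X\cup Y,G\cup E,p_0)=0$.
\end{proof}

\section{Factorization homology}

\subsection{Phases and weights}

\begin{lemma}\label{phase}
Let $X$ be a connected $n$-manifold.
\begin{enumerate}
\item A field whose phase has no lift is zero in the skein module.
\item If $X$ is closed, a field without observers is zero in the skein module.
\item A field with one observer, lying on the lift $\w u$, has the class $r(\w u)\cdot\lag D,p,v\rag_{\w u}$.
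\item If $\w u'-\w u$ has compact support in $\inter X$, then $\lag D,p,v\rag_{\w u}=\lag D,p,v\rag_{\w u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each move below takes place in a ball supplied by Lemma~\ref{balls}, and is justified by Observation~\ref{ball}.

Fix an interior point $q$. Using a ball that contains $q$ and all the weighted points, we may replace the weight by one that is $1$ away from the fiber over $q$. Keep the diagram, the phase, and the observers fixed. Write $[s]$ for the class of the field whose weight on this fiber is $s$. It is linear in $s$. The fiber is a $\ZZ$-torsor, and we write $T$ for the operator $(Ts)(t)=s(t+1)$ on functions on it. For $k\neq0$, the operator $T^k-1$ is surjective, since the equation $s(t+k)-s(t)=s'(t)$ can be solved recursively in each residue class modulo $k$. So in (1) and (2) it suffices to find $k\neq0$ such that $[T^ks]=[s]$ for all $s$.

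(1) There is a polygonal loop in $\inter X$, based at $q$, along which the covering $X^u$ has monodromy $k\neq 0$. Cut the loop into embedded arcs. A ball containing one such arc allows the weight to be moved from one end to the other by path lifting. Going around the loop gives $[T^ks]=[s]$.

(2) Cover $X$ by the interiors of finitely many balls $B_j$ along which the field splits and whose boundaries miss $q$. Let $\rho_j$ be a continuous partition of unity with $\rho_j$ supported in $\inter B_j$. Replace the phase $u$ by $u+\rho_j$, and the weight $s(t)$ by $s(t-\rho_j(q))$. This changes the field only inside $B_j$. It preserves the function on sheets, because $\rho_j$ vanishes on $\partial B_j$. So it preserves the class. After doing this for every $j$, the phase is $u+1=u$ and the weight is $T^{-1}s$. Hence $[T^{-1}s]=[s]$.

(3) Use a ball that contains the observer and all the weighted points.

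(4) Choose balls $B_j\subset\inter X$ as in (2), with boundaries missing $p$, whose interiors cover the support of $\w u'-\w u$. Choose functions $\rho_j$ supported in $\inter B_j$ whose sum is $1$ on this support. Add the functions $\rho_j\cdot(\w u'-\w u)$ to $\w u$ one at a time. Each step takes place inside $B_j$. If the observer is in $B_j$, the step preserves its sheet.
\end{proof}

\subsection{The calculation}

\begin{theorem}\label{relative}
For each connected $n$-manifold $X$ with boundary condition $c=(d,b)$, the map
\[
\ev_X\colon\int^1_{(X,c)}\cC_Z\longrightarrow\bigoplus_{\lambda\in\Lambda}Z(X;d)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Fix a collar as in \S\ref{sec.markings}. For each $\lambda\in\Lambda$, choose a continuous extension $\w u_\lambda\colon X\to\RR$ that is constant along the lines of $C$.

Take a field with one observer. By an extended isotopy, we may assume that it is the product field on $C$. Then its diagram is straight, and its observer lies in $X_0$. By Lemma~\ref{phase}(1) and (3), its class is either zero or a multiple of $\lag D,p,v\rag_{\w u}$, where $\w u$ is constant along the lines of $C$. Put $\lambda=\w u|_{\partial X}$. Then $\w u-\w u_\lambda$ is supported in $X_0$, so the class lies in $A_{\w u_\lambda}$ by Lemma~\ref{phase}(4).

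Thus the submodules $A_{\w u_\lambda}$ span the domain. By Theorem~\ref{marking}, $\ev_X$ maps each of them isomorphically onto the corresponding summand of the codomain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $N$ be closed and connected. By Lemmas~\ref{category} and~\ref{phase}(2), we have $\int_N\cC_Z=\int^1_N\cC_Z$. By Theorem~\ref{relative}, $\ev$ maps this module isomorphically onto $Z(N)$. The map $\ev$ is natural in $N$.
\end{proof}

\subsection{Cobordisms}
Suppose now that $Z$ is a connected field theory. The next result is the precise form of Theorem~\ref{main}(2).

\begin{theorem}\label{cobordisms}
Let $X$ and $X'$ be connected $n$-manifolds with the same boundary, and let $c$ be a boundary condition. Let $W$ be a connected cobordism from $X$ to $X'$ that is a product along the boundary. There is a unique linear map
\[
W_\ast\colon\int^1_{(X,c)}\cC_Z\longrightarrow\int^1_{(X',c)}\cC_Z
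\]
such that, for every field $y$ without observers on a closure $Y$,
\begin{equation}\label{char}
\ev(W_\ast x\bullet y)~=~Z\bigl(W\cup(Y\times[0,1])\bigr)\,\ev(x\bullet y)~.
\end{equation}
These maps have the following properties.
\begin{enumerate}
\item They depend only on the homeomorphism class of $W$ relative to its boundary, and they respect identities and composition.
\item Let $Y_1$ be glued to $X$ along a codimension zero submanifold of $\partial X$, with $X\cup Y_1$ connected. For each field $y_1$ on $Y_1$ without observers,
\[
\bigl(W\cup(Y_1\times[0,1])\bigr)_\ast(x\bullet y_1)~=~W_\ast x\bullet y_1~.
\]
\item If $X$ and $X'$ are closed, then $\ev$ identifies $W_\ast$ with $Z(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The manifolds $X$ and $X'$ have the same closures $Y$, and each $W\cup(Y\times[0,1])$ is a morphism of $\Cob_{n+1}$. Define a map $Z(X;d)\to Z(X';d)$ by sending $\varphi$ to the rule
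\[
(Y,E)~\longmapsto~Z\bigl(W\cup(Y\times[0,1])\bigr)\,\varphi(Y,E)~.
\]
This rule is natural in $(Y,E)$ because $Z$ is a functor, and it has the same palette as $\varphi$. Apply this map in each summand of Theorem~\ref{relative} to obtain $W_\ast$. Equation~\eqref{char} follows from Lemma~\ref{pairing}(1).

By Lemma~\ref{pairing}(2) and Theorem~\ref{relative}, a class $x$ with one observer is determined by the values $\ev(x\bullet y)$. This gives uniqueness. It also gives (1) and (2), since in each case \eqref{char} shows that the two sides have the same values. For (2), we use that $Y_1\cup Y$ is a closure of $X$ whenever $Y$ is a closure of $X\cup Y_1$. Statement (3) is \eqref{char} with $Y=\emptyset$.
\end{proof}

\begin{remark}
Let $N=X\cup Y$ be closed and connected. The classes $x\bullet y$ in \eqref{char} span $\int_N\cC_Z$, because an isotopy moves the observer into $X$ and makes the field split. So $W_\ast$ determines the cobordism map of every closed manifold containing $X$. For example, when $n=3$, the maps of all $2$-handle attachments come from one family of operators between skein modules of solid tori.
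\end{remark}

\subsection{Applications}\label{sec.app}
A piecewise linear manifold of dimension at most $4$ has a smoothing, unique up to diffeomorphism, and the same holds relative to the boundary \cite{hm,cerf}. So $\Cob_4$ is equivalent to its smooth version, and piecewise linear and smooth $4$-manifolds have the same classification.

\begin{cor}
Let $\mathit{HM}$ be any of the three monopole Floer homologies, with coefficients in $\mathbb F_2$. There is an $\mathbb F_2$-linear $3$-category with duals $\cC$ such that $\mathit{HM}(N)\cong\int_N\cC$ for all closed connected $3$-manifolds $N$. The cobordism maps of $\mathit{HM}$ are induced by the operators of Theorem~\ref{cobordisms}, and $\mathit{HM}$ satisfies the gluing formula~\eqref{gluing} along every separating closed surface.
\end{cor}

\begin{proof}
Each of these groups is a functor on $\Cob_4$ \cite[\S3.4]{km}. Over $\mathbb F_2$ no homology orientations are needed. Apply Theorem~\ref{main}.
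\end{proof}

The same argument applies to the state spaces of any oriented field theory in Atiyah's sense, whether or not it is semisimple.

\begin{cor}
Let $\kk$ be a field, and let $\delta$ be any $\NN$-valued function on the homeomorphism classes in $\Man_n$. There is a linear $n$-category with duals $\cC$ such that
\[
\dim\int_N\cC~=~\delta(N)\qquad\text{for all }N\in\Man_n~.
\]
In particular, there is a $4$-category for which this dimension is a complete invariant of closed connected oriented smooth $4$-manifolds.
\end{cor}

\begin{proof}
Take $Z(N)=\kk^{\delta(N)}$, with all homeomorphisms acting as the identity. There are countably many homeomorphism classes, so $\delta$ may be chosen injective.
\end{proof}

\begin{cor}
For each compact manifold $\Sigma$, there is a linear $n$-category with duals whose skein module on $N\in\Man_n$ is naturally the free module on the ambient isotopy classes of locally flat embeddings $\Sigma\to N$.
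\end{cor}

\begin{proof}
This free module is a functor on $\Man_n$.
\end{proof}

Say that a linear $n$-category with duals is \emph{finitely presented} if two conditions hold. First, its top-dimensional fields are the diagrams with labeled points whose germs at interior points belong, up to homeomorphism, to a given finite list. Its lower-dimensional fields are then the diagrams whose products with a cube are of this form. Second, its local relations are the smallest ones that contain a given finite set of elements.

\begin{cor}
Let $\kk\neq0$ and $M\in\Man_n$. There are a finitely presented $n$-category $\cC'$ and a field $t$, supported in a ball, with the following property. For $N\in\Man_n$, the class of $t$ in $\int_N\cC'$ vanishes if and only if $N\cong M$.
\end{cor}

\begin{proof}
Let $Z(N)=0$ for $N\cong M$, and let $Z(N)=\kk$ with the trivial action otherwise. Let $v$ be the observable that equals $1$ on scenes with $N\not\cong M$ and empty diagram, and $0$ on all other scenes. Put $t=\lag\emptyset,p,v\rag_0$.

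On $M$ we have $\ev(t)=0$. The proof of injectivity in Theorem~\ref{marking} writes $t$ as a finite sum of local relations, all among fields with phase $0$ and weight $1$. Finitely many fields occur. Each has finitely many germs up to homeomorphism, since it is made of subcomplexes of a finite triangulation. Let $\cC'$ be presented by these germs and these relations. Then $t$ vanishes in $\int_M\cC'$. Its position is immaterial, by isotopy invariance.

The fields and the local relations of $\cC'$ are among those of $\cC_Z$. So there is a map $\int_N\cC'\to\int_N\cC_Z\cong Z(N)$. For $N\not\cong M$, it sends $t$ to $1$.
\end{proof}

\begin{remark}
The coefficients in \cite{afr} are not linear, so we record what survives without linearity. Let $Z$ take values in sets. Adjoin a base point to each $Z(N)$ to play the role of $0$, and omit phases and weights. Identify two fields on a ball if they have equally many observers and the same value in every closure. Lemmas~\ref{write}, \ref{erase}, \ref{certify}, and~\ref{rigid} hold unchanged, and a standard observable is still determined by its evaluation. So the classes of fields on $N$ with one observer form the set $Z(N)\sqcup\{\ast\}$. Linearity is needed only to remove the other classes and the base point.
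\end{remark}

\section{Appendix: some piecewise linear topology}

We record the three standard facts used above. The reference is \cite{rs}.

\begin{lemma}\label{balls}
Let $X$ be a connected $n$-manifold carrying finitely many fields. Let $P\subset\inter X$ be the union of a finite set and a compact collapsible polyhedron, such as a simplex or an arc. There is a ball $B\subset\inter X$, with $P\subset\inter B$, along which all the given fields split. Its boundary can be chosen to miss any given finite set.
\end{lemma}

\begin{proof}
Join the extra points to the collapsible polyhedron one at a time, by arcs in $\inter X$, stopping each arc when it first meets what has been built. So we may assume that $P$ is collapsible.

Triangulate $X$ so that $P$ is a full subcomplex, the polyhedra of all the diagrams are subcomplexes, and the weighted points, observers, and given points are vertices. Let $f\colon X\to[0,1]$ be the simplicial map with $f^{-1}(0)=P$. Then $B=f^{-1}[0,\frac12]$ is a regular neighborhood of a collapsible polyhedron, so it is a ball \cite[Chapter 3]{rs}. It misses $\partial X$, where $f=1$, and its boundary contains no vertex.

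Cutting the simplices by level sets of $f$ makes $f^{-1}[\frac14,\frac34]$ into a cell complex isomorphic to $\partial B\times[\frac14,\frac34]$. This gives a bicollar in which every subcomplex is a product.
\end{proof}

\begin{lemma}[Alexander trick]\label{alexander}
Let $L$ be a finite simplicial complex.
\begin{enumerate}
\item Suppose given, for each simplex $\sigma$ of $L$, a ball $F_\sigma$ of the same dimension in a polyhedron $N$. Suppose that $\partial F_\sigma$ is the union of the $F_\tau$ over the proper faces $\tau$ of $\sigma$, and that $F_\sigma\cap F_\rho=F_{\sigma\cap\rho}$. Then there is an embedding $e\colon|L|\to N$ with $e(\sigma)=F_\sigma$ for all $\sigma$.
\item A homeomorphism of $|L|$ that preserves every simplex is isotopic to the identity through such homeomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements follow by induction over skeleta. For (1), extend the homeomorphism $\partial\sigma\to\partial F_\sigma$ by coning. For (2), the isotopy is already defined on $\partial(\sigma\times[0,1])$. Extend it by coning from the point $(\hat\sigma,\frac12)$, where $\hat\sigma$ is the barycenter. The extension preserves levels.
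\end{proof}

\begin{lemma}\label{collar}
Let $E_i$ be finitely many compact subpolyhedra of a manifold $Y$. Suppose that each point of $\partial Y$ has a local collar in which all the $E_i$ are products. Then they are all products in one collar of $\partial Y$.
\end{lemma}

\begin{proof}
Attach an external collar to $Y$, and extend each $E_i$ over it as a product. The proof of the collaring theorem \cite[Theorem 2.25]{rs} stretches $Y$ onto the enlarged manifold in finitely many steps. Each step moves points only along the lines of one local collar, prolonged into the external collar. Each such line is contained in, or disjoint from, each of the extended polyhedra. So the resulting homeomorphism respects all of them. The preimage of the external collar is the required collar.
\end{proof}

\end{document}
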